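# Robust symmetry breaking in gapless quantum magnets from a single trial state

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Yin and Lucas that, under a quantum Peierls condition, low-energy eigenstates have exponentially small weight on bottlenecks. This theorem underlies the stability of spontaneous symmetry breaking in gapless and frustrated magnets. In place of a recursion for the wave function, we estimate the energy of one trial state, chosen by maximizing a weighted norm. The theorem is recovered in full, with its original constants. The same argument bounds arbitrary superpositions of low-energy states, and it allows perturbations with exponentially decaying many-body terms. As an example, we obtain ferromagnetism in quantum random-bond Ising models in every dimension $d\ge2$.

*Introduction.*— An ordered magnet selects a direction that its Hamiltonian does not prefer. A basic quantum example of this spontaneous symmetry breaking (SSB) is the Ising model on the square lattice,

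$$H=\sum_{e}J_eC_e+\epsilon\sum_iX_i,\qquad C_{ij}=\frac{1-Z_iZ_j}{2},\tag{1}$$

which commutes with the global spin flip. When $\epsilon=0$ and $J_e=J>0$, Peierls' argument explains the order: a domain wall of length $\ell$ costs energy $J\ell$, and only exponentially many such walls pass through a given point. When $\epsilon\neq0$, even the ground state contains domain walls, and one must show that long ones have exponentially small amplitude. Random couplings can make the model gapless and frustrated, which puts it beyond the stability theorems for gapped phases such as [2].

Yin and Lucas [1] solved this problem by introducing a *quantum Peierls condition* (QPC). It requires any state containing most of a long domain wall to have high energy. Their main result, Theorem B.6 of [1], deduces that low-energy eigenstates are confined to wells. Following [3], their proof splits the wave function into normalized shells and derives a three-term recursion for the shell amplitudes. It then controls successive ratios by induction. The recursion is revisited, with a source term, to treat eigenstates of the full Hamiltonian.

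In this letter we prove that theorem with no shells, recursion or induction. We show that if a long domain wall were too likely, one could condition on most of it being present while barely raising the energy. This contradicts the QPC. The state to condition on is found by a single maximization.

Exponential localization of eigenvectors was already combined with a Peierls argument by Fröhlich and Lieb [4], and exponential weights are the basis of Agmon estimates [5]. The closest argument we know is Lemma 7 of Kim and Kuwahara [6]. For a gapped Hamiltonian that changes a quantum number by a bounded amount, they apply tail projectors to the ground-state equation and iterate the resulting inequality. That iteration could be adapted to the QPC for strictly local perturbations. Our trial state is also a tail of the wave function. The new step is to select it extremally, as one does in a maximum principle. This leaves nothing to iterate, and it removes the need for a bound on the size of the jumps. Our treatment of superpositions is in the spirit of the Davis–Kahan theorem [7]. The definitions, the union bound and the use of truncated symmetries come from [1]. No result of these papers is assumed below.

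*Formalism.*— We first give the whole argument for (1), with $J_e=J$ and $0<\epsilon<J/10$. The general theorem is proved in Appendix A.

Fix a set of sites whose edge boundary $\gamma$ has $\ell$ edges. For each integer $n$, let $Q_n$ project onto the configurations in which at least $n$ edges of $\gamma$ are broken. Thus $Q_\ell$ detects the full domain wall. Flipping the spins in the set toggles exactly the edges of $\gamma$ and commutes with the transverse field. The flipped state cannot lie below the ground energy $E_0$, so

$$\langle\phi|H|\phi\rangle\ge\left(E_0+\tfrac35J\ell\right)\|\phi\|^2\quad\text{if }Q_n\phi=\phi\text{ with }n\ge\tfrac45\ell.\tag{2}$$

This is the QPC for the Ising model.

Let $\psi$ be a normalized eigenstate with energy $E\le E_0+\frac15J\ell$, and define $\mu>0$ by $e^{4\mu}=J/(10\epsilon)$. Our trial state is

$$\phi=Q_n\psi,\qquad\text{where }n\text{ maximizes }e^{\mu n}\|Q_n\psi\|.\tag{3}$$

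It is nonzero, since $n=0$ already gives the value $1$. The eigenvalue equation gives

$$\langle\phi|H-E|\phi\rangle=-\epsilon\sum_i\langle\phi|X_i(I-Q_n)|\psi\rangle.\tag{4}$$

At most $2\ell$ sites contribute. Each $X_i$ changes at most four edges, so only the part $Q_{n-4}\psi$ of $\psi$ enters. By the choice of $n$, this part has norm at most $e^{4\mu}\|\phi\|$. Hence (4) is at most $2\ell\epsilon e^{4\mu}\|\phi\|^2=\frac15J\ell\|\phi\|^2$.

The trial state therefore lies below the barrier (2), which forces $n<\frac45\ell$. Using the choice of $n$ once more,

$$\|Q_\ell\psi\|\le e^{-\mu(\ell-n)}\le(10\epsilon/J)^{\ell/20}.\tag{5}$$

For small $\epsilon$ this beats the entropy of domain walls, and a union bound finishes the argument.

*Applications.*— In Appendix A we maximize over the state $\psi$ as well as the threshold $n$. This bounds the whole low-energy subspace at once, with no factor depending on its dimension. One estimate, Proposition A.4, then serves both for the Hamiltonian restricted to a well (Theorem A.5) and for the full Hamiltonian (Corollary A.7).

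In Appendix B we deduce that SSB of a finite group survives weak, locally symmetric perturbations. We also treat bounded random couplings with a strong ferromagnetic bias, in any dimension $d\ge2$; Ref. [1] proves the case $d=2$. With high probability, all low-energy states have long-range order, and each eigenstate of definite parity splits into two oppositely magnetized almost eigenstates.

*Outlook.*— We have reduced the main theorem of [1] to the energy of one trial state. Like the original, our proof needs a large energy barrier and an unperturbed Hamiltonian that commutes with the checks. We have not revisited the further applications in [1] to longitudinal fields and false vacua. Gibbs states of perturbed commuting models have recently been studied in [8–10], and it would be interesting to know whether an extremal choice simplifies those arguments too.

# Supplementary material

## Appendix A: Confinement under a quantum Peierls condition

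### A.1. Setting

The definitions below follow [1], omitting the hypotheses that we do not use. A subspace and its orthogonal projector share one symbol.

**Definition A.1** (Checks and indicators). *Place a qudit on each site of a finite set $\Lambda$. The checks are a family of commuting projectors. Each check acts on at most $g$ sites, and each site is acted on by at most $g$ checks. A check is excited when it equals $1$.*

*An indicator $B$ is a product of $L_B$ distinct checks. The projector $Q_{B,\ge n}$ selects the states in which at least $n$ of these are excited, so $B=Q_{B,\ge L_B}$. A family $\mathcal B$ of indicators covers a subspace $\Phi$ if $\Phi$ is spanned by vectors that are each fixed by some $B\in\mathcal B$.*

Since indicators commute, a cover gives the union bound

$$\Phi\le I-\prod_{B\in\mathcal B}(I-B)\le\sum_{B\in\mathcal B}B.\tag{A1}$$

**Definition A.2** (Hamiltonian). *Let $H=H_0+V$ be Hermitian, where $H_0$ commutes with every check and $V=\sum_{F\ne\emptyset}V_F$ with $V_F$ supported on $F\subset\Lambda$. For $\mu\ge0$, set*

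$$\|V\|_\mu=\max_{i\in\Lambda}\sum_{F\ni i}\|V_F\|\,e^{\mu g|F|}.\tag{A2}$$

*The local strength of $V$ is $\epsilon=\|V\|_0$. We call $V$ $q$-local if $V_F=0$ for $|F|>q$, in which case $\|V\|_\mu\le\epsilon e^{\mu gq}$.*

A term $V_F$ commutes with all but at most $g|F|$ checks. It therefore changes the number of excited checks of $B$ by at most $g|F|$, and so

$$Q_{B,\ge n}V_F=Q_{B,\ge n}V_F\,Q_{B,\ge n-g|F|}.\tag{A3}$$

**Definition A.3** (Quantum Peierls condition). *Let $H_{P,\min}$ be the lowest energy of a unit vector in a subspace $P$. An indicator $B$ has barrier $\Delta>0$ in $P$ if $P$ commutes with every $Q_{B,\ge n}$ and*

$$\langle\phi|H|\phi\rangle\ge(H_{P,\min}+\Delta L_B)\|\phi\|^2\quad\text{for all }\phi\in P\text{ with }Q_{B,\ge\frac45L_B}\phi=\phi.\tag{A4}$$

*For each $k$, let the well $W_k$ and its bottleneck $\Phi_k$ be orthogonal subspaces. Write $P_k=W_k+\Phi_k$ and $H_{k,\min}=H_{P_k,\min}$. For $\theta\ge0$ and $L>0$, we say that $H$ obeys the $(\Delta,\theta,L)$-QPC if for every $k$:*

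1. *$(I-P_k)HW_k=0$.*
2. *$\Phi_k$ is covered by a family $\mathcal B_k$ of at most $e^{\theta L}$ indicators, each with $L_B\ge L$ and with barrier $\Delta$ in $P_k$.*

### A.2. Low-energy states in a well

**Proposition A.4.** *Suppose that $B$ has barrier $\Delta$ in $P$ and that $\|V\|_\mu\le\Delta/(3g)$. Let $\Pi\subset P$ be spanned by the eigenstates of $PHP$ with energy below $H_{P,\min}+\frac23\Delta L_B$. Then*

$$\|B\Pi\|\le e^{-\mu L_B/5}.\tag{A5}$$

*Proof.* Write $Q_n=Q_{B,\ge n}$. Choose an integer $n$ and a unit vector $\psi\in\Pi$ that maximize $e^{\mu n}\|Q_n\psi\|$. The maximum is attained with $0\le n\le L_B$ and is at least $1$. So $\phi=Q_n\psi$ is a nonzero vector in $P$.

Maximality in $\psi$ makes $\psi$ an eigenvector of $\Pi Q_n\Pi$, that is, $\Pi\phi=\|\phi\|^2\psi$. Since $\phi\in P$ and $PH\psi\in\Pi$,

$$\langle\phi|H|\psi\rangle=\|\phi\|^2\langle\psi|H|\psi\rangle.\tag{A6}$$

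Maximality in $n$, together with (A3), gives

$$|\langle\phi|V_F(I-Q_n)|\psi\rangle|\le\|\phi\|\,\|V_F\|\,\|Q_{n-g|F|}\psi\|\le\|V_F\|\,e^{\mu g|F|}\|\phi\|^2.\tag{A7}$$

The left side vanishes unless $F$ contains one of the at most $gL_B$ sites on which the checks of $B$ act. Since $H_0$ commutes with $Q_n$,

$$\begin{aligned}\langle\phi|H|\phi\rangle&=\langle\phi|H|\psi\rangle-\sum_F\langle\phi|V_F(I-Q_n)|\psi\rangle\\&\le\big(\langle\psi|H|\psi\rangle+gL_B\|V\|_\mu\big)\|\phi\|^2<(H_{P,\min}+\Delta L_B)\|\phi\|^2.\end{aligned}\tag{A8}$$

By (A4), this forces $n<\frac45L_B$. Maximality then yields $e^{\mu L_B}\|B\Pi\|\le e^{\mu n}\|\phi\|\le e^{4\mu L_B/5}$. $\square$

**Theorem A.5** (Main theorem). *Suppose that $H$ obeys the $(\Delta,\theta,L)$-QPC, and that $V$ is $q$-local with*

$$\epsilon\le\zeta\,\frac{\Delta}{3g}\,e^{-\frac52qg\theta},\qquad0<\zeta<1.\tag{A9}$$

*Let $\Pi_k\subset P_k$ be spanned by the eigenstates of $P_kHP_k$ with energy below $H_{k,\min}+\frac23\Delta L$. Then*

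$$\|\Phi_k\Pi_k\|\le\eta:=\zeta^{L/(5qg)},\qquad\|(H-P_kHP_k)\Pi_k\|\le\|H\|\,\eta.\tag{A10}$$

*In particular, each normalized eigenstate $\psi\in\Pi_k$ with energy $E$ is an almost eigenstate of $H$, with $\|(H-E)\psi\|\le\|H\|\eta$. If $\|H\|=\mathrm{poly}(L)$, this is at most $\zeta^{L/(6qg)}$ for large $L$.*

Theorem B.6 of [1] asserts these bounds for a single eigenstate with $E\le H_{k,\min}+\frac12\Delta L$, under the additional assumption $\epsilon<\Delta/(3\sqrt2g)$. It is thus a special case of Theorem A.5.

*Proof.* Set

$$\mu=\frac52\theta+\frac1{qg}\log\frac1\zeta,\tag{A11}$$

so that $\|V\|_\mu\le\epsilon e^{\mu gq}\le\Delta/(3g)$. By (A1), Proposition A.4 and $L_B\ge L$,

$$\|\Phi_k\Pi_k\|^2\le\sum_{B\in\mathcal B_k}\|B\Pi_k\|^2\le e^{\theta L}e^{-2\mu L/5}=\eta^2.$$

The second bound follows from $(H-P_kHP_k)\Pi_k=(I-P_k)H\Phi_k\Pi_k$, which holds because $(I-P_k)HW_k=0$. Finally, $\|H\|\eta\le\zeta^{L/(6qg)}$ as soon as $\|H\|\le\zeta^{-L/(30qg)}$. $\square$

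This completes the proof of the main theorem. The $q$-locality of $V$ served only to bound $\|V\|_\mu$. The rest of the supplement derives consequences.

### A.3. Low-energy states of the full Hamiltonian

Let $H_{\min}$ be the ground energy of $H$.

**Definition A.6** (Global QPC). *The QPC is global if, in addition:*

1. *$P_kP_{k'}=P_kHP_{k'}=0$ for $k\ne k'$.*
2. *$P_{\rm out}=I-\sum_kP_k$ is covered by a family $\mathcal B_{\rm out}$ of indicators with $L_B\ge L$, at most $e^{\theta\ell}$ of which have $L_B=\ell$.*
3. *Each $B\in\mathcal B_{\rm out}$ has barrier $\Delta$ in the whole Hilbert space.*

**Corollary A.7.** *In Theorem A.5, suppose that the QPC is global. Let $\Pi$ be the spectral projector of $H$ for energies below $H_{\min}+\frac23\Delta L$. Then*

$$\|P_{\rm out}\Pi\|\le c_\zeta\eta,\qquad c_\zeta=\big(1-\zeta^{2/(5qg)}\big)^{-1/2}.\tag{A12}$$

*Moreover, a normalized eigenstate $\psi$ of $H$ with $E\le H_{\min}+\frac12\Delta L$ obeys*

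$$\|\Phi_k\psi\|\le\Big(1+\frac{6c_\zeta\|H\|}{\Delta L}\Big)\eta,\qquad\|(H-E)P_k\psi\|\le\|H\|\big(\|\Phi_k\psi\|+c_\zeta\eta\big).\tag{A13}$$

This is the counterpart of Corollary B.9 of [1]. The constant in (A12) is the same as there, while the polynomial prefactors in (A13) differ.

*Proof.* Apply (A1) and Proposition A.4 with $P=I$ and with $\mu$ from (A11):

$$\|P_{\rm out}\Pi\|^2\le\sum_{\ell\ge L}e^{\theta\ell}e^{-2\mu\ell/5}\le c_\zeta^2\eta^2.$$

Next, projecting the eigenvalue equation gives $(P_kHP_k-E)P_k\psi=-P_kHP_{\rm out}\psi$. On $P_k-\Pi_k$, the operator $P_kHP_k-E$ is at least $\frac16\Delta L$. Hence $\|(P_k-\Pi_k)\psi\|\le6\|H\|c_\zeta\eta/(\Delta L)$, and (A10) gives the first bound in (A13). The second follows from

$$(H-E)P_k\psi=(I-P_k)H\Phi_k\psi-P_kHP_{\rm out}\psi.\qquad\square$$

## Appendix B: Symmetry breaking

### B.1. Barriers from local symmetry

In this appendix, $H_0$ and the checks are diagonal in a product basis $\{|\mathbf z\rangle\}$. A finite group $G$ acts on this basis by on-site permutations. For $U\in G$ and $A\subset\Lambda$, let $U_A$ act as $U$ on $A$ and trivially elsewhere. Two sites are neighbors if some check acts on both, and $\partial A$ is the set of sites of $A$ with a neighbor outside $A$.

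**Definition B.1.** *$V$ is locally symmetric if every $V_F$ is a tensor product of $G$-invariant operators on connected subsets of $F$.*

The next statement is the energy estimate in Theorem C.3 of [1]. We include its proof for completeness.

**Proposition B.2.** *Let $V$ be locally symmetric, let $P$ be spanned by basis states, and let $B$ be an indicator. Suppose there are $U$ and $A$, with $|\partial A|\le c_\partial L_B$, such that every $\mathbf z\in P$ exciting at least $\frac45L_B$ checks of $B$ satisfies*

$$U_A\mathbf z\in P,\qquad H_0(\mathbf z)\ge H_0(U_A\mathbf z)+\Delta_0L_B.\tag{B1}$$

*If $\Delta_0>2c_\partial\epsilon$, then $B$ has barrier $\Delta_0-2c_\partial\epsilon$ in $P$.*

*Proof.* If $F$ misses $\partial A$, each connected piece of $F$ lies inside $A$ or outside it, so $V_F$ commutes with $U_A$. Therefore $\|U_A^\dagger VU_A-V\|\le2c_\partial\epsilon L_B$. For a unit vector $\phi$ as in (A4), we have $U_A\phi\in P$, and so

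$$H_{P,\min}\le\langle\phi|U_A^\dagger HU_A|\phi\rangle\le\langle\phi|H|\phi\rangle-(\Delta_0-2c_\partial\epsilon)L_B.\qquad\square$$

**Corollary B.3** (Stability of SSB). *Let $G$ transitively permute mutually orthogonal subspaces $P_k$. Let $\mathcal B_{\rm out}$ be as in item 2 of Definition A.6. Suppose each of its members satisfies the hypothesis of Proposition B.2 with $P=I$ and $\Delta_0=\Delta+2c_\partial\epsilon$, and that $V$ is $q$-local, locally symmetric and obeys (A9).*

*Let $\Pi$ be as in Corollary A.7. Then every $G$-invariant unit vector $\psi\in\Pi$ is within $c_\zeta\eta$ of $\sum_kP_k\psi$, and $G$ permutes the terms of this sum.*

When the $P_k$ are far apart in Hamming distance, this is the notion of SSB established in Corollary C.9 of [1].

*Proof.* Proposition B.2 supplies item 3 of Definition A.6, and the proof of (A12) uses only items 2 and 3. Also, $UP_k\psi=(UP_kU^\dagger)\psi$ for every $U\in G$. $\square$

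### B.2. Random-bond Ising models

Let $\Lambda=\mathbb Z_{L_0}^d$ with $d\ge2$ and $L_0\ge3$, and let $N=L_0^d$. The checks are the operators $C_e$ of (1), so $g=2d$, and $G$ is generated by the global spin flip. Let $H_0=\sum_eJ_eC_e$, where the $J_e\in[-J_1,J_2]$ are independent. Assume that

$$\mathbb P(J_e\le\Delta')\le p,\qquad J_1\ge0,\qquad0<\Delta'\le J_2<4\Delta'.$$

Set $\Delta_0=(4\Delta'-J_2)/10$ and $L=L_0^{d-1}/64$. Let $M=\sum_iZ_i$, and let $\Phi$ project onto $|M|\le N/2$.

**Theorem B.4.** *There are constants $\mu(d)>0$ and $p_0(d,J_1,J_2,\Delta')>0$ such that, for $p\le p_0$, the following holds with probability at least $1-2e^{-2L}$.*

*For every locally symmetric $V$ with $\|V\|_\mu\le\Delta_0/(12d)$, the spectral projector $\Pi$ of $H$ for energies below $H_{\min}+\frac13\Delta_0L$ obeys*

$$\|\Phi\Pi\|^2\le2e^{-2L}.\tag{B2}$$

*In particular, $\langle M^2\rangle\ge\frac14N^2(1-2e^{-2L})$ in every state in $\Pi$.*

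*If $\psi\in\Pi$ is a normalized eigenstate with energy $E$ and definite parity, then its components $\psi_\pm$ on $\pm M>0$ obey*

$$\|\psi_\pm\|^2\ge\tfrac12-e^{-2L},\qquad\|(H-E)\psi_\pm\|\le\Delta_0Ne^{-L}.\tag{B3}$$

*Proof.* We first cover $\Phi$ by indicators, using a cycle-space argument as in [11]. Take a configuration $\mathbf z$ with $|M|\le N/2$, and let $D$ be its set of broken edges. By averaging, some hyperplane normal to direction 1 contains at least $\frac14L_0^{d-1}$ plus spins. Likewise, some hyperplane normal to direction 2 contains at least that many minus spins. Let $T$ be the set of edges lying in these two hyperplanes.

Call two edges adjacent if they share a site or a plaquette, and let $\Gamma$ be the union of the components of $D$ that meet $T$. Then $\Gamma\cap T=D\cap T$, and on each plaquette $\Gamma$ contains all or none of the edges of $D$. So $\Gamma$ meets every plaquette and every cycle in $T$ an even number of times. These cycles generate all cycles of the torus modulo 2, because $T$ winds in every direction. Hence $\Gamma$ is the set of broken edges of some configuration $\mathbf z'$. As $T$ is connected, we may take $\mathbf z'=\mathbf z$ on both hyperplanes.

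We claim that $|\Gamma|\ge L$. We may assume $|\Gamma|<\frac14L_0^{d-1}$. An axis-parallel line on which $\mathbf z'$ is not constant contains two edges of $\Gamma$, so there are fewer than $\frac18L_0^{d-1}$ such lines. Looking along the lines normal to the two hyperplanes, we find that $\mathbf z'$ has at least $N/8$ spins of each sign. Join each plus site to each minus site by correcting the coordinates in order, as in the method of canonical paths [12]. Every path crosses $\Gamma$, and each edge lies on at most $L_0^{d+1}$ paths. Thus $|\Gamma|\ge(N/8)^2/L_0^{d+1}=L$.

The indicators $\prod_{e\in\Gamma}C_e$ obtained in this way cover $\Phi$. If $|\Gamma|=\ell$, then $\Gamma$ lies in the connected set $\Gamma\cup T$, which has at most $m=(1+128d)\ell$ edges. Let $\kappa(d)$ bound the degree of the adjacency relation. Walking around a spanning tree shows that there are at most $dN\kappa^{2m}$ such connected sets, and each has at most $2^m$ subsets. Since $N\le(64\ell)^2$, at most $e^{\theta\ell}$ indicators have size $\ell$, where $\theta$ depends only on $d$.

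Next we verify the barrier. Call an edge weak if $J_e\le\Delta'$, and set $a=\Delta_0/(\Delta'+J_1)$. A fixed set of $\ell$ edges contains more than $a\ell$ weak ones with probability at most $2^\ell p^{a\ell}$. Choose $p_0^a=\frac12e^{-\theta-2}$. Then, except with probability $\sum_{\ell\ge L}e^{-2\ell}\le2e^{-2L}$, every $\Gamma$ has at most $a|\Gamma|$ weak edges.

On this event, fix $\Gamma$ with $|\Gamma|=\ell$, and let $A$ be the set of minus sites of the corresponding $\mathbf z'$. Then $|\partial A|\le\ell$, and flipping $A$ toggles exactly the checks in $\Gamma$. If at least $\frac45\ell$ of these are excited, the flip lowers $H_0$ by at least

$$\Delta'\ell-\tfrac15(\Delta'+J_2)\ell-a(\Delta'+J_1)\ell=\Delta_0\ell.$$

By Proposition B.2, each indicator has barrier $\Delta=\Delta_0/2$ in the whole space. With $\mu=\frac52(\theta+2)$, Proposition A.4 and (A1) give $\|\Phi\Pi\|^2\le\sum_{\ell\ge L}e^{-2\ell}$, which proves (B2).

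Finally, $\|\psi_+\|=\|\psi_-\|$ by parity, so (B2) gives the first bound in (B3). Let $\Theta$ project onto $\pm M>0$, so that $(H-E)\psi_\pm=[V,\Theta]\psi$. A term with $|F|\le N/4$ cannot change the sign of $M$ when $|M|>N/2$, so $[V_F,\Theta](I-\Phi)=0$ for such terms. Using $\|[O,\Theta]\|\le\|O\|$ for any operator $O$,

$$\|[V,\Theta]\psi\|\le\|V\|\,\|\Phi\psi\|+\sum_{|F|>N/4}\|V_F\|\le N\|V\|_\mu\big(\sqrt2\,e^{-L}+e^{-\mu gN/4}\big)\le\Delta_0Ne^{-L}.\qquad\square$$
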